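# Forests are asymptotically the least connected addable class of unlabelled graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove McDiarmid's conjecture that a uniform random unlabelled graph from any bridge-addable and decomposable class is asymptotically at least as likely to be connected as a random unlabelled forest. The resulting bound 0.5228… is best possible. The proof counts fixed points of random automorphisms, and it requires new bounds on the number of graphs whose automorphism group has few orbits on pairs.

## 1 Introduction

A class of graphs is *bridge-addable* if it is closed under adding an edge between two different components. It is *decomposable* if a graph belongs to it precisely when all its components do. We call a class with both properties *addable*. Examples are forests, planar graphs, triangle-free graphs and $k$-colourable graphs for $k\ge2$.

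McDiarmid, Steger and Welsh [8] showed that a uniform *labelled* graph from a bridge-addable class is connected with probability at least $1/e$. They conjectured that asymptotically this may be raised to $e^{-1/2}$, the value for forests. After partial results, including [1, 4], Chapuy and Perarnau [2] proved this conjecture.

Much less is known for *unlabelled* graphs. Let $A(z)$ and $U(z)$ be the generating series of rooted and unrooted unlabelled trees. By Otter [9], they have radius of convergence $\rho=0.3383\ldots$, with $A(\rho)=1$ and
$$
A(z)=z\exp\Big(\sum_{i\ge1}A(z^i)/i\Big),\qquad U(z)=A(z)-\tfrac12A(z)^2+\tfrac12A(z^2). \tag{1.1}
$$
By Palmer and Schwenk [10], the probability that a random unlabelled forest is connected tends to
$$
\tau=\exp\Big(-\sum_{i\ge1}U(\rho^i)/i\Big)=0.5228\ldots
$$
McDiarmid [7] proved the lower bound $1/(2n)$ for unlabelled $n$-vertex graphs from a bridge-addable class. He conjectured that forests are asymptotically extremal among addable classes [7, Conjecture 2]. (His note defines $\tau$ as the limit for forests, but quotes a different numerical value.) We prove this conjecture.

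**Theorem 1.1.** *Let $\mathcal A$ be a nonempty addable class. Let $g_n$ be the number of its unlabelled $n$-vertex members, and $c_n$ the number of those that are connected. Then, as $n\to\infty$ through the values with $g_n>0$,*
$$\liminf\, c_n/g_n\ \ge\ \tau .$$

The obstacle is symmetry. If $V$ is a connected vertex-transitive graph, there is only one way of joining an isolated vertex to $V$. A class dominated by such graphs infinitely often would have connection probability $1/2<\tau$ along a subsequence. We therefore have to show that highly symmetric graphs are rare in every addable class.

The *rank* of a graph is the number of orbits of its automorphism group on ordered pairs of vertices.

**Theorem 1.2.**

*(a) For fixed $r$, there are $2^{o(n)}$ unlabelled $n$-vertex graphs of rank at most $r$.*

*(b) Uniformly in $r$, there are at most $2^{r+o(n)}$ unlabelled vertex-transitive $n$-vertex graphs of rank at most $r$.*

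Theorem 1.2 builds on the recent proof of the McKay–Praeger conjecture by Su and Xia [14], and depends on the classification of finite simple groups. The group-theoretic results we use are stated in the Appendix.

Two further techniques should be credited. Local double counting, followed by an optimisation over supermultiplicative weights, is the method of Chapuy and Perarnau [2]. We apply it to pairs consisting of a graph and an automorphism, as in Joyal's theory [3], with the number of fixed points replacing the number of vertices. Stufler [13] used this parameter to compare rooted and unrooted unlabelled trees.

We prove Theorem 1.1 in Section 2 and Theorem 1.2 in Section 3.

## 2 Proof of the main theorem

### 2.1 Notation

Graphs are counted up to isomorphism, and $C$ denotes absolute constants. Let $\mathcal C$ be the class of connected members of $\mathcal A$, let $\mathcal C_n$ be its $n$-vertex members, and put $J=\{0\}\cup\{n:c_n>0\}$. *Attaching* a rooted graph at a vertex $u$ means joining its root to $u$ by a bridge. The class $\mathcal C$ is closed under this operation.

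We call the 2-edge-connected components of a connected graph $G$ its *nodes*. Together with the bridges they form a tree, whose diameter we denote by $\operatorname{diam}G$. The *height* of a rooted graph is the largest number of bridges on a path from the root.

Deleting a bridge leaves two *sides*, each rooted at its end of the bridge. The sides *at* a node are those sides of its incident bridges that avoid it. A side is *small* if it has at most $|G|/2$ vertices. Two small sides are nested or disjoint. A *centroid* is a node at which all sides are small. There are one or two centroids.

Let $\operatorname{orb}G$ be the number of vertex orbits, where automorphisms of rooted graphs fix the root. Then
$$
\operatorname{orb}G\ge\operatorname{orb}R\ \text{ for each small side }R,\qquad \operatorname{diam}G<2\operatorname{orb}G. \tag{2.1}
$$
Indeed, an automorphism sending a vertex of $R$ into $R$ preserves $R$. Also, nodes at different distances from the centre of the tree are inequivalent.

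Let $x$ range over the vertices, or over the oriented bridges, of $G$. For an isomorphism invariant $\varphi$, the orbit–stabiliser theorem gives
$$
\mathbb E_{\sigma\in\operatorname{Aut}G}\sum_{x:\,\sigma x=x}\varphi(G,x,\sigma)=\sum_{x\text{ up to }\operatorname{Aut}G}\mathbb E_{\sigma\in\operatorname{Aut}(G,x)}\,\varphi(G,x,\sigma). \tag{2.2}
$$
The stabiliser of an oriented bridge is the product of the automorphism groups of its two sides.

### 2.2 Pairs of components

A *pair of size $m$* consists of $S,H\in\mathcal C$ with $|S|\ge|H|$ and $|S|+|H|=m$.

**Lemma 2.1.** *For $M\ge1$, at most $CM^{-1/2}c_m$ pairs of size $m$ satisfy $\operatorname{orb}H\ge M$.*

*Proof.* Suppose first that $\operatorname{Aut}S$ fixes a vertex. Choose uniformly an automorphism of $S$, one of its fixed vertices $u$, and an orbit for the root of $H$. Attach $H$ at $u$. By (2.2), the number of these pairs is at most
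$$
\sum_{T\in\mathcal C_m}\mathbb E_{\sigma\in \operatorname{Aut}T}\sum_e\frac1{F_e\operatorname{orb}H_e}.
$$
Here $e$ ranges over the fixed oriented bridges pointing to a small side whose underlying unrooted graph $H_e$ has at least $M$ orbits, and $F_e$ counts the fixed vertices outside $H_e$.

Let $\sigma$ have $F$ fixed vertices. There are at most $F$ such bridges, so those with $F_e\ge F/2$ contribute at most $2/M$. The remaining sides intersect pairwise, and hence form a decreasing chain with bridges $e_1,\dots,e_p$. We have $F_{e_i}\ge i$ and $\operatorname{orb}H_{e_i}\ge\max(M,(p+1-i)/2)$. Their contribution is at most
$$\sqrt{2/M}\,\sum_{i=1}^p i^{-1}(p+1-i)^{-1/2}\le CM^{-1/2}.$$

Now suppose that $\operatorname{Aut}S$ fixes no vertex. Fix a total order on rooted graphs that refines size. One of three cases occurs:

- $S$ is bridgeless;
- a bridge splits $S$ into two copies of a rooted graph $t$;
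- $S$ has a unique centroid, and the maximal side $t$ at it occurs at least twice.

Attach $H$, in each of its at least $M$ rootings, anywhere in the first case and at the root of a copy of $t$ otherwise. It suffices to show that each resulting graph $T$ arises a bounded number of times.

In the first case $S$ is a node with at least $m/2$ vertices. In the other cases let $f$ be the bridge leading to the modified copy of $t$. Given $f$, we read off $t$ from an unmodified copy, and $H$ is the extra side at the root of the modified one. If $|t|+|H|\le m/2$, then $f$ leads to the unique largest side at a centroid of $T$. Otherwise the root of the modified copy lies in a centroid of $T$, and $f$ leads from there to a side with at least $m/4$ vertices. So there are boundedly many choices for $f$. ∎

Taking $M=1$ gives
$$
\sum_{a+b=m,\ a,b\ge 1}c_ac_b\le Cc_m. \tag{2.3}
$$
By Fekete's lemma, $c_m^{1/m}$ tends to some $\gamma\le\infty$ along $J$, and $c_m\le C\gamma^m$. Joining copies of one graph along trees of different diameters shows that $c_m$ is unbounded. Hence $\gamma>1$.

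**Lemma 2.2.** *Let $L>M$. At most $CM(1/M'+1/L)c_m$ pairs of size $m$ satisfy $\operatorname{orb}S\ge M'$, $\operatorname{orb}H\le M$, and $\operatorname{orb}(H,v)\ge L$ for some vertex $v$.*

*Proof.* Let $\mathcal H$ be the set of rooted graphs with at least $L$ orbits whose underlying graph has at most $M$ orbits. By (2.1), a chain of nested sides from $\mathcal H$ has at most $2M$ members.

Suppose that $S$ has no small side in $\mathcal H$. Attach $(H,v)$ at one vertex from each orbit of $S$. Consider a small side from $\mathcal H$ in the resulting graph. It either contains $H$, or lies in $H$ and has more than $|H|/2$ vertices, or lies in $S$ and has more than $|S|/2$ vertices. These sides form three chains. So the new bridge is determined up to $O(M)$ choices, and there are $O(M/M')c_m$ such pairs.

Suppose now that $S$ has a small side in $\mathcal H$. Call a rooted graph *loaded* if it, or one of its sides avoiding the root, lies in $\mathcal H$. Start at a centroid of $S$ that has a loaded side, and repeatedly enter a largest loaded side. The walk stops on entering a small side $R_0\in\mathcal H$ with no loaded side below it. Attach $(H,v)$ at a vertex of $R_0$. As in (2.1), at least $L$ choices are inequivalent in $S$.

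In the resulting graph, the path from the starting node to $H$ always enters the unique largest loaded side. This path contains a centroid of the new graph. The side leading back from that centroid, if there is one, has at least $m/4$ vertices. So the remainder of the path is determined up to a bounded number of choices, and at most $2M$ of its bridges lead to a member of $\mathcal H$. Thus there are $O(M/L)c_m$ such pairs. ∎

Let $S_1,S_2,\dots$ be the components of a uniform $n$-vertex graph $G\in\mathcal A$ in decreasing order of size, with ties broken by a fixed rule. The *fragment* is $G-S_1$. We use the following transfer principle.

> **(T)** If a set of pairs has at most $\delta c_m$ members of each size $m$, then it contains $(S_1,S_2)$ with probability at most $\delta$.

To see this, fix the other components and replace $S_1,S_2$ by an arbitrary member of $\mathcal C_m$. That member becomes the unique largest component.

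### 2.3 Negligible components

**Lemma 2.3.** *Fix $k,K$ and $H\in\mathcal C$ with $|H|\le k$. The number of $S\in\mathcal C_m$ with $\operatorname{diam}S>h$ that have an automorphism with at most $K$ fixed vertices is $O_{k,K}(1/h)\,c_{m+|H|}$ as $h\to\infty$.*

*Proof.* Order rooted graphs by height, then by size, then arbitrarily. Start at the centre of the tree of nodes, treating a central bridge as a node with two sides. Repeatedly enter a maximal side. As long as that side has no isomorphic sibling, its root is fixed by all automorphisms. So within $K+1$ steps we meet a maximal side $t$ with an isomorphic sibling. Its height is at least $h/2-K-2$.

Attach $H$ to one of the nodes on a longest root path of $t$, in such a way that the height of $t$ does not change. There are at least $h/2-K-k-2$ choices. The results are non-isomorphic, since the sums of the distances of their nodes from the centre differ.

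The centre has not moved, and the walk now leads unambiguously to the modified side. Given the number of steps, we recover $S$ by replacing that side with a copy of its maximal sibling. ∎

Fix $k$. The *core* $X$ of $S$ is the smallest connected union of nodes that contains all nodes with more than $k$ vertices. Attaching graphs with at most $k$ vertices does not change it.

If $X$ is nonempty, then $S$ consists of $X$ and a rooted *decoration* at each $x\in X$. We call the height of that decoration the *depth* of $x$. Graphs with core $X$ correspond to $\operatorname{Aut}X$-orbits of assignments of decorations. Attaching $H$ *at the bottom* of $O\subseteq X$ means choosing a deepest $x\in O$ and attaching $H$ at a vertex of its decoration that realises the height.

**Lemma 2.4.** *Fix $k$ and $h$. There is a function $\delta(Q)\to0$ such that the following hold for every $H\in\mathcal C$ with $|H|\le k$. Consider the graphs $S\in\mathcal C_m$ with $\operatorname{diam}S\le h$ and nonempty core $X$.*

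*(a) At most $\delta(Q)c_{m+|H|}$ of them have $\operatorname{orb}X\ge Q$.*

*(b) At most $2Q\delta(L)c_{m+|H|}$ of them have $\operatorname{orb}X\le Q$ and a vertex $x\in X$ that is the unique deepest vertex of its $\operatorname{Aut}X$-orbit and satisfies $\operatorname{orb}(X,x)\ge L$.*

*Proof.* (a) Root $H$, and let its height be $a-1$. Let $N_j$ count the orbits of $\operatorname{Aut}X$ whose maximal depth is $j$. Define $\lambda$ by $(h+1)(2\lambda)^{h+1}=Q/2$, and assume that $Q$ is large.

Some $j\le h$ satisfies $N_j\ge\lambda(N_{j+a}+1)$. Otherwise downward induction gives $N_j\le(2\lambda)^{h+1-j}$ for all $j$, and there are fewer than $Q$ orbits.

Attach $H$ at the bottom of each of these $N_j$ orbits in turn, giving each result weight $1/N_j$. Given the orbit, the operation can be undone. The result has $N_{j+a}+1$ orbits of maximal depth $j+a$. So for each $j$, a graph receives total weight at most $1/\lambda$. We may take $\delta(Q)=(h+1)/\lambda$.

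(b) Mark $x$ and repeat the argument with $\operatorname{Aut}(X,x)$. In the result, at most one other vertex in the $\operatorname{Aut}X$-orbit of $x$ is as deep as $x$. This leaves at most $2Q$ choices for the mark. ∎

Let $\mathcal D(k,h,r)$ consist of the graphs $S\in\mathcal C$ with $\operatorname{diam}S\le h$ whose core is empty, vertex-transitive, or of rank at most $r$.

**Lemma 2.5.** *There is $\eta>0$ such that, for all large $m$, the class $\mathcal D(k,h,r)$ has at most $e^{-\eta m}c_m$ members with $m$ vertices.*

*Proof.* There are $e^{o(m)}$ rooted $m$-vertex graphs of height at most $h$ whose nodes have at most $k$ vertices. This follows by induction on $h$, since forming multisets and bounded products preserves subexponential growth. As $\gamma>1$, this settles empty cores.

Together with Theorem 1.2, it also shows that $\mathcal D(k,h,r)$ grows at most exponentially. This settles the case $\gamma=\infty$.

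Let $\gamma<\infty$, and fix a small $\varepsilon>0$. For each $S$ choose a vertex $x$ in its core $X$, and let $\sigma\in\operatorname{Aut}(S,x)$ be uniform.

First consider those $S$ for which $\sigma$ has fewer than $\varepsilon m$ cycles on $X$ with probability at least $1/2$. Then $\operatorname{orb}(X,x)<\varepsilon m$, so Theorem 1.2 leaves $2^{\varepsilon m+o(m)}$ choices for $(X,x)$.

A permutation of $X$ with fewer than $\varepsilon m$ cycles preserves at most $e^{\delta m}$ assignments of decorations with total size $m$, where $\delta\to0$ as $\varepsilon\to0$. Indeed, we choose one size and one decoration per cycle. By Burnside's lemma, each $(X,x)$ therefore accounts for at most $2e^{\delta m}$ of these graphs. For small $\varepsilon$, the total is exponentially smaller than $\gamma^m$.

For the other $S$, with probability at least $1/2$ there are at least $\varepsilon m/2$ cycles of length at most $2/\varepsilon$. Fix a rooted $R\in\mathcal C$ of height greater than $h$, and put $z=\gamma^{-|R|}$. Burnside's lemma, applied to subsets $W\subseteq X$ up to $\operatorname{Aut}(S,x)$, gives
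$$
\sum_W z^{|W|}=\mathbb E\prod_{\text{cycles }\xi}(1+z^{|\xi|})\ge\tfrac12(1+z^{2/\varepsilon})^{\varepsilon m/2}.
$$
Attach a copy of $R$ at each vertex of $W$. For $m>|R|$ these copies are the only sides isomorphic to $R$, so each resulting graph arises at most $m$ times. If there are $N$ such graphs $S$, then
$$
\tfrac N2(1+z^{2/\varepsilon})^{\varepsilon m/2}\le m\sum_{j=0}^m c_{m+j|R|}z^j\le Cm(m+1)\gamma^m .
$$
Since $c_m=\gamma^{m-o(m)}$ on $J$, the lemma follows. ∎

### 2.4 Reduction to automorphisms with many fixed points

From now on, $n$ runs through a sequence in $J$ along which $c_n/g_n$ tends to its lower limit $p$. We may assume that, for each $j$, the probability that the fragment has $j$ vertices converges to some $p_j$.

Let $b_m(K)$ count the graphs in $\mathcal C_m$ all of whose automorphisms fix more than $K$ vertices. Let $d_m(h)$ count the graphs in $\mathcal C_m$ with $\operatorname{diam}\le h$.

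**Proposition 2.6.** *For each $\varepsilon>0$ there is $k$ such that, for each $K$, there is $h'$ with*
$$
g_n-c_n\le\sum_{H\in\mathcal A,\ 1\le|H|\le k}b_{n-|H|}(K)+\tfrac34\,d_n(h')+C\varepsilon g_n\qquad\text{for large }n.
$$

*Proof.* Choose $k$ with $\sum_{j>k}p_j<\varepsilon$. Then choose $M,M',h,Q,L,k_2,k_1$ in this order, each large in terms of $\varepsilon$, $K$ and its predecessors. Put $\mathcal D=\mathcal D(k,h,QL)$ and $h'=h+k$.

Call a vertex $x$ of a core $X$, and its orbit, *high* if $\operatorname{orb}(X,x)\ge L$. Suppose that $S\notin\mathcal D$ has $\operatorname{diam}S\le h$ and that its core has at most $Q$ orbits. Then the core has a high vertex and is not vertex-transitive.

We discard four sets of disconnected graphs, each of probability $O(\varepsilon)$.

**(D1)** *The fragment has more than $k$ vertices, but $|S_2|<k_2$.* Fragments with at most $k_1$ vertices have probability at most $\varepsilon+o(1)$. There are only polynomially many such fragments of size $j$, and $c_{n-j}\le Cc_n/c_j$ by (2.3). Since $c_j$ grows exponentially on $J$, the sum over $j>k_1$ is small.

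**(D2)** *We have $|S_2|\ge k_2$, and either $\operatorname{orb}S_2>M$, or one of $S_1,S_2$ lies in $\mathcal D$, or $\operatorname{orb}S_1>M'$.* Use (T), with Lemma 2.1 for the first alternative, and with Lemma 2.5 and (2.3) for the second. If neither holds, the core of $S_2$ has a high vertex, and Lemma 2.2 handles the third.

**(D3)** *The fragment has at most $k$ vertices, $\operatorname{diam}S_1>h$, and some automorphism of $S_1$ fixes at most $K$ vertices.* There are finitely many fragments. Join each into a connected graph and apply Lemma 2.3.

**(D4)** *The fragment has at most $k$ vertices, $\operatorname{diam}S_1\le h$, and one of the following holds:*

- *$S_1\in\mathcal D$;*
- *the core of $S_1$ has at least $Q$ orbits;*
- *a high orbit has a unique deepest vertex;*
- *the fragment is disconnected.*

The first three alternatives are covered by Lemmas 2.5 and 2.4. In the fourth, attach one component of the fragment at the bottom of a high orbit, chosen in advance for each core. For a given fragment this is injective, and it creates a unique deepest vertex. Now apply Lemma 2.4(b), with $h+k$ in place of $h$, to the rest of the fragment.

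The remaining graphs with a fragment of size at most $k$ and $\operatorname{diam}S_1>h$ are counted by the sum in the proposition. To each other remaining graph with two components we assign two connected graphs with $\operatorname{diam}\le h'$. We call them its first and second *option*, and give them weights $3/4$ and $1/4$. We show that no graph receives total weight above $3/4$.

*Small second component.* Let the fragment be a connected graph $H$ with $|H|\le k$. For the first option, attach $H$ at the bottom of a high orbit. For the second option:

- if $\operatorname{orb}H\ge2$, do the same with a different rooting of $H$;
- otherwise use another high orbit, if there is one;
- otherwise attach $H$ at the bottom of the union of the orbits that are not high.

The last union is nonempty because the core is not vertex-transitive.

Suppose an option uses a high orbit $O$. Then $O$ is the only high orbit of the result with a unique deepest vertex. The second largest depth in $O$ equals the old maximal depth, and so identifies the new bridge. Hence this graph is reached by exactly one option.

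Suppose an option uses the union of the other orbits. Then no high orbit of the result has a unique deepest vertex. Here $H$ is vertex-transitive, so it is a single node or an edge, and it contains all vertices of maximal depth over that union. Hence this graph receives weight at most $2\cdot\frac14$.

All these options have a core with fewer than $Q$ orbits.

*Large second component.* Let $|S_2|\ge k_2$. Denote the cores of $S_1,S_2$ by $X,Y$, named so that $|X|\ge|Y|$. Both have at most $M'$ orbits, both have high vertices, and neither is vertex-transitive.

Choose a high vertex $v\in Y$ separated from a centroid of $Y$ by as few bridges as possible. Choose $u_1$ in a centroid of $X$, and $u_2$ in another orbit of $X$. The two options are obtained by adding $u_1v$ and $u_2v$. Their cores have at least $L>Q$ orbits by (2.1), so they differ from all previous options.

Suppose that a graph arises from two options. They use distinct bridges $uv$ and $u'v'$, with small sides $Y$ and $Y'$ in its core.

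Assume that $Y'\subsetneq Y$. Then $Y'$ is not small in $Y$, because $\operatorname{orb}Y<L$. So $v'$ is closer than $v$ to the centroids of $Y$. But $(Y,v')$ arises from $(Y',v')$ by attaching a graph at the root, which cannot decrease the number of orbits. Thus $v'$ is high in $Y$, a contradiction.

By symmetry, $Y$ and $Y'$ are disjoint. Then $Y'$ is a side of $X$ that avoids $u$, and it is not small in $X$ because $\operatorname{orb}X<L$. So $u$ lies in no centroid of $X$, and $Y'$ contains more than a quarter of the core. It follows that a first option is reached only once, and that any other graph is reached by at most three second options.

*At least three components.* It remains to treat graphs with $|S_2|\ge k_2$ and a third component. Replace $S_1,S_2$ by their first option. This map is injective. The image is disconnected. Its largest component has $\operatorname{diam}\le h$ and a core with at least $L$ orbits, so the image lies in (D1), (D2) or (D4). Hence these graphs have probability $O(\varepsilon)$ as well. ∎

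### 2.5 Local statistics

Let $\mathcal R$ be the set of rooted members of $\mathcal C$. For $T\in\mathcal C$ and $\sigma\in\operatorname{Aut}T$, let $F$ be the number of fixed vertices. For $R\in\mathcal R$, let $F\alpha(R)$ be the number of small sides isomorphic to $R$ whose bridge has both ends fixed. Set $\alpha=0$ if $F=0$. Distinct small sides have distinct roots, so $\sum_R\alpha(R)\le1$.

For $j\in J$, sum the laws of $(\alpha,F)$ under uniform $\sigma$ over all $T\in\mathcal C_{n-j}$, and divide by $g_n$. By (2.3), this gives measures of bounded mass on the compact space $[0,1]^{\mathcal R}\times(\mathbb N_0\cup\{\infty\})$. Passing to a subsequence, we may assume that they converge to measures $\nu_j$. The mass of $\nu_0$ is $p$. Let $\mu_j$ be the restriction of $\nu_j$ to $\{F=\infty\}$.

Let $Z$ be the set on which $\alpha(R)=0$ for all $R$ of sufficiently large height. The portmanteau theorem gives $\limsup d_n(h')/g_n\le\nu_0(Z)$ for every $h'$. Letting $K\to\infty$ and then $\varepsilon\to0$ in Proposition 2.6, we obtain
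$$
1-p\le\sum_{H\in\mathcal A,\ |H|\ge1}\|\mu_{|H|}\|+\tfrac34\nu_0(Z). \tag{2.4}
$$

Let $R'$ arise from $R\in\mathcal R$ by attaching an $i$-vertex member of $\mathcal C$. We also allow $R=\emptyset$, with $\alpha(\emptyset)=1$ and $R'$ any $i$-vertex member of $\mathcal R$. We claim that
$$
\alpha(R)\,\mu_{j+i}\le\alpha(R')\,\mu_j\qquad(j\in J). \tag{2.5}
$$

Replacing a marked side $R$ by $R'$ maps marked members of $\mathcal C_{n-j-i}$ injectively to marked members of $\mathcal C_{n-j}$. For $R=\emptyset$ the mark is a vertex. Couple uniform automorphisms of the two marked graphs so that they agree on the common part. Then $F$, and each fixed count $F\alpha(P)$, changes by a bounded amount.

Let $f\ge0$ be continuous, and denote the new statistics by $(\alpha',F')$. For large $K$, on $\{F\ge2K\}$ we have $F'\ge K$ and
$$f(\alpha)/F\le(f(\alpha')+\delta_K)/F',\qquad\text{where }\delta_K\to0 .$$
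Summing over the marked graphs by (2.2) and letting $n\to\infty$ yields
$$
\int_{F\ge2K}\alpha(R)f\,d\nu_{j+i}\le\int_{F\ge K}\big(\alpha(R')f+\delta_K\big)\,d\nu_j .
$$
Letting $K\to\infty$ proves (2.5).

In particular, $\mu_j$ has a density $\zeta_j$ with respect to $\mu_0$, with $\zeta_0=1$. Fix a point at which the countably many inequalities $\alpha(R)\zeta_{j+i}\le\alpha(R')\zeta_j$ all hold. For positive $i\in J$, put
$$y_i=\sup\{\zeta_{j+i}/\zeta_j:\ j\in J,\ \zeta_j>0\}.$$
Then $\zeta_i\le y_i\le1$, $y_{i+i'}\le y_iy_{i'}$, and $\alpha(R')\ge y_i\alpha(R)$.

For $T\in\mathcal C$, let $\omega(T)$ be the maximum of $\prod_s y_{|T_s|}$ over all ways of assembling $T$ by bridges from members $T_s$ of $\mathcal C$. For rooted graphs, $\omega$ ignores the root. Building $R$ outwards from its root shows that $\alpha(R)\ge\omega(R)$. Hence
$$
\sum_{R\in\mathcal R}\omega(R)\le1,\qquad \omega(T)\ge\omega(T_1)\omega(T_2)\ \text{ if a bridge joins }T_1,T_2\in\mathcal C\text{ into }T. \tag{2.6}
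$$
Since $\omega(T)\ge y_{|T|}$, decomposing $H$ into components gives
$$
1+\sum_{H\in\mathcal A,\ |H|\ge1}\zeta_{|H|}\le\Pi:=\prod_{T\in\mathcal C}(1-\omega(T))^{-1}. \tag{2.7}
$$
On $Z$ we have $\Pi=1$. Indeed, a long chain of $s$ copies of $T$ has weight at least $\omega(T)^s$, and its $\alpha$-value is zero.

**Lemma 2.7.** *We have $\Pi\le1/\tau$.*

*Proof.* If the one-vertex graph $K_1$ lies in $\mathcal C$, then $\mathcal C$ contains all trees. In that case put $y=y_1$. Then $\omega(T)\le y^{|T|}$, with equality for trees, and so $y\le\rho$ by (2.6). Let $a=A(y)$, and let $\mathcal C^*$ consist of the members of $\mathcal C$ that are not trees.

If $K_1\notin\mathcal C$, put $a=0$ and $\mathcal C^*=\mathcal C$. In both cases define
$$
u=\sum_{T\in\mathcal C^*}\operatorname{orb}(T)\,\omega(T),\qquad v=\sum_{T\in\mathcal C^*}\omega(T),\qquad\kappa=\sup_{T\in\mathcal C^*}\operatorname{orb}(T)\,\omega(T).
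$$

By Otter's dissimilarity argument [9], applied to the tree of nodes, $T$ has at most $\operatorname{orb}T-1$ orbits of bridges that no automorphism reverses. Each unordered pair of distinct members of $\mathcal R$ gives its own graph with such an orbit. Therefore (2.6) gives
$$u-v\ge au+(u^2-\kappa v)/2.$$
It follows that $v(1-\kappa/2)\le(1-a)^2/2$. Thus the contribution of $\mathcal C^*$ to $\ln\Pi$ is at most
$$
\theta(\kappa)\,\frac{(1-a)^2}2,\qquad\text{where }\ \theta(\kappa)=\frac{1+\kappa/(2-2\kappa)}{1-\kappa/2}=\frac1{1-\kappa}. \tag{2.8}
$$

*Suppose that $K_1\notin\mathcal C$.* Fix $T\in\mathcal C$. Give weight $\omega(T)^s$ to each rooted graph assembled from $s$ copies of $T$, and let $w\le1$ be the total weight. The copies can be recognised, since the bridges between them are those whose sides have size divisible by $|T|$.

For each rooting of $T$, we may attach arbitrary multisets of such graphs at the root and at one other chosen vertex. All results are distinct. Hence $w\ge\operatorname{orb}(T)\omega(T)e^{2w}$, which gives $\kappa\le1/(2e)$. By (2.8), $\ln\Pi<0.62<\ln(1/\tau)$.

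*Suppose that $K_1\in\mathcal C$.* The only possible member of $\mathcal C^*$ with fewer than four vertices is the triangle. So $\kappa\le\max(\rho^3,4\rho^4)<0.054$ and $\theta(\kappa)<1.06$.

Trees contribute $\Phi(y)=\sum_{i\ge1}U(y^i)/i$ to $\ln\Pi$. By (1.1),
$$\Phi(\rho)-\Phi(y)\ge(1-a)^2/2+\rho^2-y^2.$$
It thus suffices to show that $0.06\,(1-a)^2/2\le\rho^2-y^2$.

The function $\psi(y)=ey\exp(\sum_{i\ge2}A(y^i)/i)$ is convex. It satisfies $\psi(y)=ae^{1-a}$ and $\psi(\rho)=1$. From $A(\rho)=1$ we get $\rho^iA'(\rho^i)\le\rho^{i-1}$ for $i\ge2$, and so $\rho\psi'(\rho)\le1/(1-\rho)<1.52$. Consequently,
$$
(1-a)^2/2\le1-ae^{1-a}\le1.52\,(1-y/\rho).
$$
Finally, $0.06\cdot1.52<\rho^2$ and $\rho^2(1-y/\rho)\le\rho^2-y^2$. ∎

Combining (2.4), (2.7) and Lemma 2.7, and using $3/4<1/\tau-1$, we obtain
$$
1-p\le(1/\tau-1)\,\nu_0(Z^c)+\tfrac34\nu_0(Z)\le(1/\tau-1)\,p .
$$
Hence $p\ge\tau$, which proves Theorem 1.1. ∎

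## 3 Graphs with many symmetries

In this section logarithms are binary and $n$ is large. An *orbital* is an orbit on ordered pairs. The labels (A1)–(A7) refer to the Appendix.

### 3.1 Small cells and large suborbits

**Lemma 3.1.** *Fix $M$, and let $b=b(n)\ge\log n$ be bounded by a fixed power of $\log n$. Consider the graphs on an $n$-element set $\Omega$ that admit:*

- *a group $G$ of automorphisms with at most $M$ orbits;*
- *a $G$-invariant partition into cells of size at most $b$;*
- *a $G$-invariant set $\Omega_0$ of at most $n/b^{90}$ one-point cells, such that $G_B$ moves $B'$ to at least $b^{90}$ cells whenever $B\ne B'$ are cells outside $\Omega_0$.*

*Up to isomorphism there are $2^{o(n)}$ such graphs.*

*Proof.* Let $N$ be the kernel of the action on cells, and let $\bar G=G/N$. By hypothesis, $\bar G$ has $O(n/b^{90})$ orbitals.

*Step 1: passing to a subgroup.* In each orbit of cells outside $\Omega_0$, choose a system of minimal blocks of imprimitivity $\Delta$, allowing the whole orbit. Then $s=|\Delta|\ge b^{90}$, and the group induced on $\Delta$ is primitive. Call the orbit *giant* if this group contains $\operatorname{Alt}(\Delta)$.

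Let $\Lambda$ consist of $\Omega_0$, the cells in non-giant orbits, and the blocks $\Delta$ of the giant orbits. Let $R_0$ be the kernel of $\bar G$ on $\Lambda$. On each $\Delta$ it is trivial or contains $\operatorname{Alt}(\Delta)$. In the latter case call $\Delta$ *active*. By (A4), the derived group $R$ of $R_0$ is a product of diagonal alternating groups on *strips* of active blocks, and the blocks in a strip are canonically identified.

In each active block arrange $q^2$ of the cells in a $q\times q$ grid, where $q=\lfloor\sqrt{s-4}\rfloor$. Do this compatibly along strips. The stabiliser of a grid is $\operatorname{Sym}(q)^2\times\operatorname{Sym}(s-q^2)$. It has order $2^{O(\sqrt s\log s)}$ and contains an odd permutation, and its even part has eight orbitals.

Hence $R$ is transitive on the compatible choices of grids. The stabiliser $\bar G_1$ of our choice therefore satisfies $\bar G_1R=\bar G$. It has at most $2M$ orbits on cells, and at most eight times as many orbitals as $\bar G$. Its preimage $G_1\le G$ has $o(n)$ orbitals on $\Omega$.

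By (A7), there is a homomorphism from the free group $\mathsf F$ of rank $d=O(\log n)$ to $G_1$ whose image has the same orbitals as $G_1$. Let $\Gamma$ be the image of $\mathsf F$ in $\bar G$.

*Step 2: the action of $\mathsf F$ on cells.* The actions on $\Omega_0$ and on the sets of blocks $\Delta$ have total degree $O(n/b^{90})$. We describe them by listing the generators.

On a non-giant or active orbit, the action is induced from a homomorphism defined on the stabiliser in $\mathsf F$ of one block. This stabiliser has rank at most $dn/s$. By (A1) and (A2), the target is one of $2^{O(\log^2n)}$ groups of order $2^{O(\sqrt s\log s)}$. The same order bounds give
$$\log|\Gamma|=O(n/b^{44}).$$
On the remaining orbits the action factors through the action on $\Lambda$, and (A3) bounds the number of choices. Altogether there are $2^{o(n)}$ possibilities for the action on cells.

*Step 3: shared kernels.* As in [14, Section 4], consider the kernels $D\trianglelefteq N$ of the nontrivial irreducible constituents of the $N$-modules $\mathbb C[B]$, where $B$ is a cell. At most $b$ kernels occur in each cell, and at most $n$ pairs $(B,D)$ occur in total.

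Call $D$ *shared* if it occurs in two cells $B\ne B'$. Its stabiliser in $G_B$ has index at most $b$, so $D$ then occurs in at least $b^{89}$ cells. Hence there are at most $n/b^{89}$ shared kernels. Let $N_1\trianglelefteq G$ be their intersection, with $N_1=N$ if there are none. Since $\log|N/D|\le b^2$, we have $\log|N/N_1|\le n/b^{87}$.

For $B\ne B'$, the adjacency matrix defines an $N$-homomorphism $\mathbb C[B']\to\mathbb C[B]$. Its image involves only common constituents, on which $N_1$ acts trivially. So adjacency between different cells depends only on the $N_1$-orbits of the two vertices.

Consequently, the graph is determined by:

- the action of $\mathsf F$ on $\Omega/N_1$;
- two unions of orbitals of that action, recording the cells and the adjacency between cells;
- for one cell in each orbit, the induced graph and its map to $\Omega/N_1$.

The last two items have $2^{o(n)}$ possibilities.

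*Step 4: the action on $\Omega/N_1$.* The shared kernels form $O(b)$ orbits under $\Gamma$. Fix a representative $D$ and a cell $B$ in which it occurs. Let $Y\le\Gamma$ stabilise $D$, and let $Y_1\le Y$ stabilise $B$ as well. The preimage of $Y$ in $G$, taken modulo $D$, is an extension $E$ of $Y$ by $N/D$. We count the possibilities in four stages.

1. By (A3), choosing $Y$ and $Y_1$ costs $O(\log|\Gamma|\log n)$ bits.

2. Let $P$ be the group induced on $B$ by the preimage of $Y_1$. The restriction of $E$ to $Y_1$ is the fibre product of $Y_1$ and $P/D^B$ over $P/N^B$, where superscripts denote induced groups. It is specified by three subgroups of $\operatorname{Sym}(B)$ and a homomorphism $Y_1\to P/N^B$. This costs $O(b^3+b^2\log|\Gamma|)$ bits.

3. By (A5), choosing $E$ with this restriction costs $O(b^4\log|\Gamma|)$ bits.

4. The preimage of $Y$ in $\mathsf F$ has rank at most $dn/b^{89}$. Lifting its map onto $Y$ to a map into $E$ costs at most $dn/b^{87}$ bits.

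Summed over all representatives $D$, this is $o(n)$ bits. These data determine the kernel of $\mathsf F\to G/N_1$. It is the intersection of the kernel of $\mathsf F\to\Gamma$ with the normal cores of the kernels of the lifts.

The image of $\mathsf F$ in $G/N_1$ has order $2^{O(n/b^{44})}$ and has $O(b)$ orbits on $\Omega/N_1$. By (A3), its point stabilisers cost another $o(n)$ bits. ∎

### 3.2 Proof of Theorem 1.2

(a) Let $G$ be the automorphism group. The numbers $|y^{G_x}|$ and $n/|x^G|$ take at most $2r$ values. So for some $a=(\log n)^{200^i}$ with $0\le i\le2r$, each of them is at most $a$ or at least $a^{200}$.

Let $\Omega_0$ be the union of the orbits of size at most $n/a^{200}$. Outside $\Omega_0$, write $x\sim y$ if $|y^{G_x}|\le a$. We have
$$|x^{G_y}|=|y^{G_x}|\,|x^G|/|y^G|\qquad\text{and}\qquad|z^{G_x}|\le|y^{G_x}|\,|z^{G_y}|.$$
The gap therefore makes $\sim$ an equivalence relation. Its classes have at most $ra$ elements. Taking them as cells, Lemma 3.1 applies with $b=a^2$.

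(b) Put $\lambda=\log n$. By (A7), the graph admits a transitive group $G$ with at most $r$ orbitals and $O(\lambda)$ generators. Each partition into at most $r$ orbitals accounts for at most $2^r$ graphs. So it suffices to show that, apart from graphs covered by Lemma 3.1, only $2^{o(n)}$ orbital partitions occur.

Suppose that a normal subgroup has orbits of length $\ell\in[\lambda^6,\lambda^{5000}]$. Listing generators gives $2^{o(n)}$ possibilities for the group induced on these orbits. Now apply (A6)(ii).

Otherwise, take a normal subgroup whose orbit length $\ell<\lambda^6$ is maximal. Let $\bar G$ be the group induced on its $m=n/\ell$ orbits. Every nontrivial normal subgroup of $\bar G$ has orbits longer than $\lambda^{4994}$.

Choose a block system $\mathcal B$ for $\bar G$ whose block size $\ell'\le\lambda^{4994}$ is maximal. Then $\bar G$ is faithful on $\mathcal B$. If $\ell'\ge\lambda^{20}$, this action has degree at most $m/\lambda^{20}$. If not, a minimal block $\Delta$ of the action on $\mathcal B$ has size $s\ge\lambda^{4974}$, and there are four cases.

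1. The primitive group induced on $\Delta$ does not contain $\operatorname{Alt}(\Delta)$.
2. It contains $\operatorname{Alt}(\Delta)$, and $\bar G$ is faithful on the set of translates of $\Delta$.
3. It contains $\operatorname{Alt}(\Delta)$, the kernel on the translates is nontrivial, and the strips given by (A4) have common length $u\ge\lambda^{20}$.
4. The same holds with $u<\lambda^{20}$.

In the last two cases, call a set of $u$ corresponding elements of a strip a *petal*. In case 4, the petals pull back to cells with at most $b=\lambda^{46}$ vertices. The stabiliser of one cell moves any other to at least $s-1\ge b^{90}$ cells. So Lemma 3.1 applies.

In case 3, $\bar G$ is faithful on the petals together with the translates of $\Delta$. Thus in cases 2 and 3, and when $\ell'\ge\lambda^{20}$, the group $\bar G$ has a faithful action of degree at most $2m/\lambda^{20}$, which we describe by generators. In case 1 we describe its action on $\mathcal B$ as in Step 2 above.

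Each time, $\log|\bar G|=O(m/\lambda^{19})$, and there are $2^{o(n)}$ possibilities for the abstract group. By (A3), the same bound holds for its action on $m$ points. If $\ell=1$, this determines $G$. Otherwise $\ell^2\lambda^2\log|\bar G|=o(n)$, and (A6)(i) completes the proof. ∎

## Appendix

We use the following facts about finite groups. Here $c$ denotes absolute constants.

**(A1)** A primitive group of degree $s$ that does not contain $\operatorname{Alt}(s)$ has order less than $50s^{\sqrt s}$ (Maróti [6]).

**(A2)** There are at most $s^{c\log s}$ conjugacy classes of primitive subgroups of $\operatorname{Sym}(s)$ (Pyber and Shalev [11]).

**(A3)** A group $\Gamma$ has at most $c|\Gamma|^{3/2}$ maximal subgroups (Liebeck, Pyber and Shalev [5]). Following chains of maximal subgroups, it has at most $(2c|\Gamma|^{3/2})^{\log n}$ subgroups of index at most $n$.

**(A4)** A subdirect product of nonabelian simple groups is a direct product of full diagonal subgroups (Scott [12]). For alternating groups of degree at least seven, each identifying isomorphism is induced by a unique bijection.

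**(A5)** Let $Y_1\le Y$, and fix an extension of $Y_1$ by a group $W$. Put $x=\log|Y|$ and $y=\log|W|$. Up to equivalence, at most $2^{xy^2+xy(\log[Y:Y_1]+1)}$ extensions of $Y$ by $W$ have this prescribed restriction (Su and Xia [14, Lemma 3.5]).

**(A6)** Fix a transitive group $\bar G$ of degree $m$, and let $n=m\ell$, where $\ell\ge2$ is bounded by a fixed power of $\log n$. Consider the transitive groups of degree $n$ that have a normal subgroup with orbits of length $\ell$ and induce $\bar G$ on these orbits. Up to isomorphism, the number of their orbital partitions is

- (i) at most $2^{c\ell^2\log^2n\log|\bar G|+o(n)}$;
- (ii) at most $2^{o(n)}$, if $\ell\ge\log^6n$ and $\bar G$ has $O(\log n)$ generators.

These are the two bounds of [14, Proposition 4.1], combined with Lemmas 2.3(c) and 2.4 there. Both bounds contain the term $2n\log(2\ell)/q+16n/\sqrt{\log q}$, where $q$ is the largest prime power dividing $m$. This term is $o(n)$ because $q\ge\sqrt{\log m}$.

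**(A7)** A permutation group $G$ of degree $n$ has a subgroup with $O(\log n)$ generators and the same orbitals.

To see this, suppose that a subgroup has $j$ more orbitals than $G$. At least $j$ of them fill at most half of their $G$-orbital. A uniform element of $G$ moves a given pair out of such an orbital with probability at least $1/2$. Adjoining this element therefore reduces $j$ by at least $j/4$ in expectation. Starting from $j\le n^2$, the claim follows by iteration.
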